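\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption A}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the exact size of the mean-field error for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles in three dimensions with independent initial data and a Coulomb or Newton force cut off at distance $N^{-\beta}$. For $\frac13<\beta<\frac12$ and on every bounded time interval, we prove that the largest distance between a particle and its Vlasov-Poisson characteristic is of exact order $N^{-(1-\beta)/2}$. The upper bound holds outside a set of probability $O(N^{-\gamma})$, for any $\gamma$, with no loss in the exponent. It replaces the bound $N^{-1/6}$ of Feistl-Held and Pickl by the optimal one. For repulsive forces, as long as the characteristics do not refocus, the rescaled error converges in law to the maximum of an explicit Poisson process of two-body scatterings. We also show that the estimate of Feistl-Held and Pickl is false for every $\beta\ge\frac23$.
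\end{abstract}

\section{Introduction}

This paper is about the accuracy with which the characteristics of the Vlasov-Poisson system follow the individual particles of an $N$-body system. The particles have unit mass and phases $z_i=(q_i,p_i)\in\R^6$. They move according to
\begin{equation}\label{Newton}
\dot q_i=p_i,\qquad \dot p_i=\frac1N\sum_{j\ne i}f^N(q_i-q_j),\qquad z_i(0)=X_i,
\end{equation}
where $X_1,\dots,X_N$ are independent with common law $\mu=k_0\,dz$.

\begin{definition}
Fix $a=1$ (repulsion) or $a=-1$ (attraction). For $s>0$ let
\[
f(q)=a\frac q{|q|^3},\qquad f_s(q)=a\frac{q}{\max(|q|,s)^3}.
\]
The interaction force is $f^N=f_r$, with cut-off radius $r=N^{-\beta}$.
\end{definition}

The effective description is the Vlasov-Poisson equation
\begin{equation}\label{Vlasov}
\partial_tk+p\cdot\nabla_qk+E\cdot\nabla_pk=0,\qquad E=f*\tilde k_t,\qquad \tilde k_t(q)=\int k_t(q,p)\,dp .
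\end{equation}
We will see that, for cut-offs below the distance $N^{-1/3}$ between neighbours, the largest error is governed by
\[
\eps=(Nr)^{-1/2}=N^{-(1-\beta)/2}.
\]
This is the speed whose kinetic energy matches the potential energy of two particles at distance $r$.

\subsection{Previous results}

For Lipschitz forces the mean-field limit goes back to Neunzert and Wick \cite{NW}, Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. Hauray and Jabin \cite{HJ} treated mild singularities without cut-off, and stronger ones with cut-off, by averaging the force over short times. Serfaty and Duerinckx \cite{Ser} covered the Coulomb force for monokinetic data. Duerinckx and Jabin obtained the planar Coulomb case \cite{DJ1} and, for short times, a range of sub-Coulomb forces in three dimensions \cite{DJ2}.

The probabilistic comparison of trajectories was introduced by Boers and Pickl \cite{BP}. For the Coulomb force it gave $\beta<\frac13$ in the work of Lazarovici and Pickl \cite{LP}, and $\beta<\frac7{18}$ in the work of Grass \cite{Gr}. The result closest to ours is Theorem 2.1 of Feistl-Held and Pickl \cite{FP}. It states that for $\beta=\frac5{12}-\sigma$ all particles stay within $N^{-1/6}$ of their characteristics, except with probability $C_\gamma N^{-\gamma}$.

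Recently He and Lin \cite{HL1,HL2} removed the cut-off on an explicit short time interval. Their trajectory estimate is an average over the particles. No small uniform bound is expected in that setting, because single collisions change a velocity by order one.

Here we determine the true size of the uniform error, and in the repulsive case its limit law. Several ingredients of the proof come from the works above. The stopping time and the second order Gronwall argument are from \cite{BP,LP}. Collision classes, time-integrated laws of large numbers and auxiliary trajectories for strongly deflected particles are from \cite{Gr}. The suggestion to use more particle groups is made in \cite{FP}. Keeping the exact dynamics inside small groups is also a feature of \cite{HL1}. Our additions are a recursive definition of arbitrarily many groups, a sparsity estimate for them, an energy bound for clusters that is valid for both signs, and the Poisson analysis of Section~\ref{sec:slow}.

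\subsection{The Newtonian and the effective dynamics}

Since $f^N$ is Lipschitz, \eqref{Newton} has a unique global solution. We fix $T>0$ and assume the following throughout.

\begin{assumption}
The probability density $k_0$ is bounded and continuous. Equation \eqref{Vlasov} has a solution on $[0,T]$, transported by its characteristics, with $\sup_t\|\tilde k_t\|_{C^\alpha}<\infty$ for some $\alpha\in(0,1)$.
\end{assumption}

\begin{remark*}
This covers the data used in \cite{FP}, for which $k_0+|\nabla k_0|\le C(1+|p|)^{-3-\delta}$ and $\tilde k$ is bounded (see \cite{Horst} for existence). Indeed $E$ is then bounded and log-Lipschitz. So the flow is H\"older continuous with some exponent $\alpha$ and changes momenta by a bounded amount. Hence $|k_t(q,p)-k_t(q',p)|\le C|q-q'|^\alpha(1+|p|)^{-3-\delta}$ for $|q-q'|\le1$, and we integrate in $p$.
\end{remark*}

By the Schauder estimates, $E$ is continuous and $E(t,\cdot)$ is bounded in $C^{1,\alpha}$. Since $f_r-f$ is odd and supported in $|q|\le r$,
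\begin{equation}\label{bias}
\|f_r*\tilde k_t-E(t,\cdot)\|_\infty\le Cr^{1+\alpha}.
\end{equation}

\begin{definition}
Let $\varphi_{t',t}=(\varphi^1_{t',t},\varphi^2_{t',t})$ be the flow of $\dot q=p$, $\dot p=E(t,q)$. The mean-field particles are $\bar z_i(t)=(\bar q_i,\bar p_i)(t)=\varphi_{t,0}(X_i)$. The deviations are
\[
d_i(t)=\sup_{t'\le t}|z_i(t')-\bar z_i(t')|,\qquad D_N=\max_{i\le N}d_i(T).
\]
\end{definition}

The flow preserves volume, and $D\varphi$ is bounded and H\"older continuous in $z$. If $z=(q,p)$ solves $\dot q=p$, $\dot p=E(t,q)+F(t)$, then differentiating $\varphi_{t',\theta}(z(\theta))$ in $\theta$ gives
\begin{equation}\label{AG}
z(t')-\varphi_{t',t}(z(t))=\int_t^{t'}D\varphi_{t',\theta}(z(\theta))\,(0,F(\theta))\,d\theta .
\end{equation}

\section{On the size of the mean-field error}

\begin{theorem}\label{main}
Let $\frac13<\beta<\frac12$, $a=\pm1$ and $T>0$.
\begin{itemize}
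\item[(a)] For every $\gamma>0$ there is a $C_\gamma$ such that for all $N$
\[
\Pp\big(D_N>C_\gamma N^{-(1-\beta)/2}\big)\le C_\gamma N^{-\gamma}.
\]
\item[(b)] This order is attained:
\[
\lim_{x\downarrow0}\ \limsup_{N\to\infty}\ \Pp\big(D_N\le xN^{-(1-\beta)/2}\big)=0 .
\]
\end{itemize}
\end{theorem}

For $\beta=\frac5{12}-\sigma$ with $0<\sigma<\frac1{12}$, the error is therefore of order $N^{-7/24-\sigma/2}$.

To state the limit law we need the two-body problem
\begin{equation}\label{scatter}
y''=2f_1(y).
\end{equation}
Outside the unit ball its orbits are Kepler orbits. For $u\ne0$ and $b\perp u$ there is, up to a time shift, exactly one solution with $y'(-\infty)=u$ and $y\times y'=b\times u$. Except when $a=1$, $b=0$ and $|u|^2=6$, it escapes with a final velocity $u_+\neq0$, and we call it a \emph{scattering orbit}. For such an orbit and $(t,z)\in[0,T]\times\R^6$ put
\begin{align*}
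\mathcal D(t,z,u,b)&=\tfrac12\max\Big\{\sup_{\sigma\in\R}|y'(\sigma)-u|,\ \sup_{t\le t'\le T}\big|D\varphi_{t',t}(z)(0,u_+-u)\big|\Big\},\\
\nu&=\tfrac12\,k_t(z)^2\,dt\,dz\;|u|\,du\,db,\qquad \Lambda(x)=\nu\{\mathcal D>x\}.
\end{align*}
Here $db$ is the area measure on $u^\perp$. We say that the characteristics \emph{do not refocus} if, for some $c_1\in(0,1]$,
\begin{equation}\label{NR}
|\partial_p\varphi^1_{t',t}(z)\,v|\ge c_1|t'-t|\,|v|\qquad\text{for all }t,t'\in[0,T],\ z\in\R^6,\ v\in\R^3.
\end{equation}
The linearised equation shows that \eqref{NR} holds whenever $T^2\|\nabla E\|_\infty\le1$.

\begin{theorem}\label{law}
Let $\frac13<\beta<\frac12$ and $a=1$. Assume \eqref{NR} and $k_0(z)\le C(1+|z|)^{-4}$. Then $N^{(1-\beta)/2}D_N$ converges in law to a bounded, positive, non-constant random variable with distribution function $e^{-\Lambda(x)}$.
\end{theorem}

The last result concerns all smaller cut-offs.

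\begin{theorem}\label{obstruction}
Let $\beta>\frac13$ and $a=\pm1$. For every $x>0$ there is a $\gamma$ such that $\Pp(D_N>xN^{-(1-\beta)/2})\ge N^{-\gamma}$ for all large $N$. In particular, the conclusion of \cite[Theorem 2.1]{FP} is false for every $\beta\ge\frac23$.
\end{theorem}

We expect Theorem \ref{main} to hold for all $\frac13<\beta<1$, but we do not prove it for $\beta\ge\frac12$.

\subsection{Heuristics for the particle groups}

This subsection is motivation only. An encounter at distance $b\ge r$ and relative speed $w$ transfers a momentum of order $(Nbw)^{-1}$, as long as this is less than $w$. About $N^2b^2w^4$ such encounters take place. The transfer is largest for $b\approx r$ and $w\approx\eps$. It is then of order $\eps$, and the expected number of these encounters is $N^2r^2\eps^4=1$. So a few slow pairs produce the maximal error.

The difficulty is that $\eps\gg r$. A deflected particle may hit partners which its mean-field particle misses, these may hit others, and so on. Let
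\[
\kappa=\frac1{Nr^2}=\frac{\eps^2}{r}=N^{2\beta-1}.
\]
A particle displaced by $s$ can reach about $\kappa^3r^2s^2/s'^4$ partners that are slow enough to be deflected by $s'$. For $\beta<\frac12$ we have $\kappa\ll1$ and the cascade dies out. However, the number of its generations grows as $\beta\to\frac12$, so no fixed number of groups will do. For $\beta>\frac12$ even a fast encounter can displace a particle by more than $r$, and our argument stops there.

\subsection{Preliminary studies}

Constants $C,c>0$ are independent of $N$, and $N$ is large. We write $A\lesssim B$ if $A\le(\log N)^CB$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $C_\gamma N^{-\gamma}$ for every $\gamma$. Put
\[
g_s(q)=(s+|q|)^{-3},\qquad \chi_\ell(q)=\frac{\ell(\ell+r)}r\,g_{\ell+r}(q).
\]
We have $|f_s(q)|\le4(s+|q|)^{-2}$ and
\begin{equation}\label{Lip}
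|f_r(q')-f_r(q)|\le Cg_r(q)|q'-q|\qquad\text{if }|q'-q|\le\max(4r,|q|/2).
\end{equation}
The flow is Lipschitz, and $k$ and $\tilde k$ are bounded. Therefore, for $s\ge r$, $W\in(0,\infty]$ and all $q,z,t$,
\begin{equation}\label{gint}
\int_{B(z,W)}g_s\big(q-\varphi^1_{t,0}(z')\big)\,d\mu(z')\le C\min(1,W^3)\log N .
\end{equation}

For $z\ne z'$ let
\[
w=|z-z'|,\qquad \xi(t)=\varphi^1_{t,0}(z)-\varphi^1_{t,0}(z'),\qquad b(z,z')=\min_{[0,T]}|\xi|\le w,
\]
and define the symmetric quantity
\[
U_s(z,z')=\frac{\eps^2}{w}\min\Big(1,\frac s{b(z,z')}\Big).
\]
A $C^1$ curve $q$ on a subinterval of $[0,T]$ is \emph{admissible} for $(z,z')$ if $|q-\xi|+|\dot q-\dot\xi|\le c_0w$. The constant $c_0$ is fixed in the next proof.

\begin{Lemma}\label{pass}
\begin{itemize}
\item[(i)] An admissible curve satisfies $|\{t:|q(t)|\le R\}|\le CR/w$ for all $R>0$, and
\[
\frac1N\int|f_s(q)|\le\frac C{Nsw},\qquad \frac1N\int\chi_\ell(q)\le\frac{C\eps^2}w .
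\]
Moreover $\frac1N\int_0^T|f_r(\xi)|\le CU_r$ and $\frac1N\int_0^T\chi_\ell(\xi)\le CU_\ell$.
\item[(ii)] Let $\ell\le w$, and let $J\subset I$ be intervals with $|I|\ge\min(T,\ell/w)$. If $q$ is admissible on $J$, $\hat q$ is admissible on $I$, and $|q-\hat q|\le2\ell$ on $J$, then
\[
\int_J|f_r(q)-f_r(\hat q)|\le C\int_I\chi_\ell(\hat q).
\]
\item[(iii)] For every $z$,
\[
\mu\{z':w\le W,\ b\le R\}\le CR^2W^4,\qquad N\mu\{z':U_s\ge v\}\le C\kappa^3r^2s^2v^{-4}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We have $w/C_1\le|(\xi,\dot\xi)|\le C_1w$ and $|\ddot\xi|\le Cw$. Put $c_0=1/(8C_1)$. Divide $[0,T]$ into boundedly many intervals on which $(\xi,\dot\xi)$ varies by at most $c_0w$. On each of them either $|q|\ge2c_0w$, or the component of $\dot q$ in a fixed direction is at least $2c_0w$. This gives the first claim. The layer cake formula then yields
\[
\int(s+|q|)^{-n}\,dt\le Cw^{-1}(s+\min|q|)^{1-n}\qquad(n=2,3),
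\]
and the other bounds follow.

(ii) If $\ell\le r$, or at times when $|\hat q|\ge4\ell$, use \eqref{Lip}. Suppose that $\ell>r$ and that $|\hat q|<4\ell$ at some time in $J$. By (i) the left side is at most $C/(rw)$. On a subinterval of $I$ of length $c\ell/w$ we have $|\hat q|\le C\ell$, hence $\chi_\ell(\hat q)\ge c/(r\ell)$. This proves the claim.

(iii) For $R\ge W$ the first measure is at most $CW^6$. For $R<W$, the conditions $|\xi|\le2R$ and $|\dot\xi|\le CW$ hold during a time $cR/W$. At a fixed time they define a set of measure at most $CR^3W^3$. Integration in time gives the first bound.

For the second put $W=\eps^2/v$. If $U_s\ge v$, then $w\le W$, and $b\le2^{n+1}s$ on the shell $2^{-n-1}W<w\le2^{-n}W$. Sum over $n\ge0$ and use $N\eps^8=\kappa^3r^2$.
\end{proof}

The next lemma controls a bounded number of particles that may interact strongly, or even be bound to each other.

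\begin{Lemma}\label{cluster}
Let $\varrho>0$ and $\eps'=(N\varrho)^{-1/2}$. Suppose that at most $K$ particles solve on $[0,\tau]\subset[0,T]$
\[
\dot q_i=p_i,\qquad\dot p_i=E(t,q_i)+\frac1N\sum_{j\sim i}f_\varrho(q_i-q_j)+e_i,\qquad\int_0^\tau|e_i|\le\eps',
\]
where $\sim$ is a symmetric relation. Then $d_i(\tau)\le C_K\eps'$.
\end{Lemma}

\begin{proof}
Let $M\ge2$. For some $0\le n<K^2$ and $\omega=M^n\eps'$, none of the numbers $|X_i-X_j|$ lies in $(\omega,M\omega]$. Then $|X_i-X_j|\le\omega$ is an equivalence relation. As long as all $d_i\le c_0M\omega/4$, the relative path of two particles from different classes is admissible. By Lemma \ref{pass}(i) their force has time integral at most $C\eps'^2/(M\omega)\le C\eps'$, and we include it in $e_i$.

Write $f_\varrho=-\nabla\mathcal V$ with $|\mathcal V|\le3/(2\varrho)$. For a class with mean phase $z_*=(q_*,p_*)$, let
\[
\mathcal E=\frac12\sum_i|z_i-z_*|^2+\frac1N\sum_{i<j,\ i\sim j}\mathcal V(q_i-q_j)+K^2\eps'^2\ \ge\ \frac12\sum_i|z_i-z_*|^2 ,
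\]
where the sums run over the class. The internal forces cancel in the derivative:
\[
\dot{\mathcal E}=\sum_i(p_i-p_*)\cdot\big(q_i-q_*+E(t,q_i)-E(t,q_*)+e_i\big)\le C\mathcal E+C\sqrt{\mathcal E}\sum_i|e_i| .
\]
Hence $\sqrt{\mathcal E}\le C_K\omega$. Also $|\dot p_*-E(t,q_*)|\le C\sqrt{\mathcal E}+\sum|e_i|$. So \eqref{AG} gives $d_i\le C_K'\omega$, with $C'_K$ independent of $M$. For $M>4C'_K/c_0$ this improves the assumed bound. By continuity it holds up to $\tau$, and $\omega\le M^{K^2}\eps'$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}

\subsection{The particle groups}

For an integer $L\ge2$ define $\lambda$ and the scales $s_l$ by
\[
\lambda^{2L-2}=\eps/r,\qquad s_l=\lambda^{2l-1}r\quad(-1\le l\le L).
\]
Thus $\lambda$ is a positive power of $N$, and $s_0=r/\lambda$, $s_1=\lambda r$, $s_{L-1}=\eps/\lambda$, $s_L=\lambda\eps$. Since $\frac13<\beta<\frac12$, we can fix $L$ so large that
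\begin{equation}\label{par}
\kappa\le\lambda^{-7},\qquad r^\alpha\le\lambda^{-3},\qquad s_{L-1}\ge N^{-1/3}.
\end{equation}
In particular $N^{-1/2}=\kappa^{1/2}r$ and $r^{1+\alpha}$ are both at most $s_{-1}$.

Two particles $i\ne j$ are \emph{companions}, written $i\sim j$, if $|X_i-X_j|\le s_L$. We write Newton's equation as
\[
\dot p_i=E(t,q_i)+\frac1N\sum_{j\sim i}f_r(q_i-q_j)+e_i,\qquad e_i=\frac1N\sum_{j\ne i,\ j\not\sim i}f_r(q_i-q_j)-E(t,q_i).
\]

\begin{definition}
Let $1\le l\le L$. An \emph{$l$-chain} is a sequence of distinct indices $j_0,\dots,j_{n+1}$, $n\ge0$, for which there are $l=l_0<\dots<l_n=l_{n+1}\le L$ with
\[
U_{s_{l_{k+1}}}(X_{j_k},X_{j_{k+1}})\ge s_{l_k-2}\qquad(0\le k\le n).
\]
The set of starting indices $j_0$ of $l$-chains is called $A_l$.
\end{definition}

Put $P_l=\lambda^{-5}(r/s_l)^2$ and $w_l=\eps^2/s_{l-2}$. All points of an $l$-chain lie within $Lw_l$ of the first one, and $w_l^3\le P_l$ by \eqref{par}. By Lemma \ref{pass}(iii),
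\[
N\mu\{U_{s_m}\ge s_{l-2}\}\le C\lambda^{-5}r^2s_m^2s_l^{-4}.
\]
For $m=l$ this is $CP_l$. For $m>l$ its product with $P_m$ is at most $CP_l$. Integrating from the end of the chain, we obtain
\begin{equation}\label{chains}
\mathbb E\big[\text{number of $l$-chains starting at $j$}\,\big|\,X_j\big]\le CP_l .
\end{equation}

\begin{definition}
A \emph{level function} is a map $l:\{1,\dots,N\}\to\{0,\dots,L\}$ with the following properties.
\begin{itemize}
\item[(L1)] If $i\ne j$ are not companions, then $U_{\max(r,s_{l(i)},s_{l(j)})}(X_i,X_j)<s_{l(i)-1}$.
\item[(L2)] If $l(j)\ge1$, then $j\in A_{l(j)}$, with at most two exceptions.
\item[(L3)] Particles of level $0$ have no companions.
\end{itemize}
\end{definition}

The second part of the next lemma is needed only in Section \ref{sec:slow}.

\begin{Lemma}\label{levels}
There is a level function that gives level $L$ to every particle with a companion.

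For each pair of companions, say $\{1,2\}$, there is also a level function $l^{12}$ that gives level at least $1$ to these two, and level $L$ to every other particle with a companion. The number $l_*=\max(l^{12}(1),l^{12}(2))$ satisfies
\[
\Pp(l_*=l\mid X_1,X_2)\le CP_l\qquad(l\ge2).
\]
\end{Lemma}

\begin{proof}
Go through $l=L,L-1,\dots,1$. A particle $i$ that has no level yet receives level $l$ if there is a $j\ne i$ such that
\begin{itemize}
\item either $U_{s_l}(X_i,X_j)\ge s_{l-2}$,
\item or $j$ already has a level $m>l$ and $U_{s_m}(X_i,X_j)\ge s_{l-2}$.
\end{itemize}
The remaining particles receive level $0$.

Companions have $U_{s_L}\ge\eps^2/s_L=s_{L-1}$, so they receive level $L$. If $l(i)<L$, then (L1) holds because $i$ did not receive level $l(i)+1$. If $l(i)=L$, it holds because non-companions have $U_s<\eps^2/s_L$ for every $s$.

For (L2), follow the particles $j$ of the second alternative until the first alternative applies. The levels increase strictly along the way. The first alternative is symmetric, so the final partner has at least the level of its predecessor. Hence the indices are distinct and form a chain.

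To define $l^{12}$, forbid $\{i,j\}=\{1,2\}$ in this construction. At the end, raise the levels of $1$ and $2$ to one if they are zero. The same arguments give (L1)--(L3). If $l_*=l\ge2$, then one of the two particles starts an $l$-chain that does not contain the other, and \eqref{chains} applies.
\end{proof}

\subsection{Laws of large numbers}

We first show that the sets $A_m$ are sparse. The use of a maximal disjoint family goes back to Erd\H os and Tetali \cite{ET}.

\begin{Lemma}\label{sparse}
Let $0\le\psi\le v$ be a measurable function on $\R^6$, which may depend on $X_i$. Then w.o.p., uniformly in $\psi$ and $v$,
\[
\sum_{j\in A_m\setminus\{i\}}\psi(X_j)\lesssim v+NP_m\int\psi\,d\mu+N\sup_z\int_{B(z,Lw_m)}\psi\,d\mu .
\]
\end{Lemma}

\begin{proof}
Condition on $X_i$. Since
\[
\psi\le\frac vN+\sum_{n=1}^{\lceil\log_2N\rceil}2^{1-n}v\,\mathbf 1_{\{\psi>2^{-n}v\}},
\]
it suffices to treat $\psi=\mathbf 1_Y$ and $v=1$. Let $M$ be the right side; we may assume $M<N$. Divide the indices into $\lceil M\rceil$ blocks of size at most $2N/M$, and fix one block.

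Consider the $m$-chains that avoid $i$ and start at an index $j$ of the block with $X_j\in Y$. By \eqref{chains} their expected number is at most $C$. Disjoint chains are independent, so $n$ pairwise disjoint ones exist with probability at most $C^n/n!$. Hence w.o.p.\ a maximal disjoint family has at most $\log^2N$ members. Let $S$ consist of $i$ and the indices used by this family.

Every index $j$ that we have to count in the block starts a chain that meets $S$. So $X_j\in Y\cap B(X_k,Lw_m)$ for some $k\in S$. Given $X_i$ and $X_k$, the number of other indices of the block with this property is binomial with mean at most $2$. It is therefore at most $\log^2N$ w.o.p., simultaneously for all $k$. Thus each block contributes at most $C\log^4N$.
\end{proof}

For $Y\subset\R^6$ let $E_Y(t,q)=\int_Yf_r(q-\varphi^1_{t,0}(z'))\,d\mu(z')$. By \eqref{Lip} and \eqref{gint},
\begin{equation}\label{LipE}
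\operatorname{Lip}E_Y(t,\cdot)\lesssim\min(1,W^3)\qquad\text{if }Y\subset B(X_i,W).
\end{equation}

\begin{Lemma}\label{LLN}
Fix $i$, $\ell\in[s_0,s_L]$ and $v\ge s_{-1}$. Let $Y$ depend only on $X_i$ and be disjoint from $B(X_i,s_L)$. Let $\tilde q=\bar q_i+\zeta$ with $\zeta\in\R^3$, and assume one of the following:
\begin{itemize}
\item[(N)] $\zeta=0$, and $U_{\max(\ell,r)}(X_i,\cdot)\le v$ on $Y$;
\item[(F)] $|\zeta|\le c_0s_L$, and $|z'-X_i|\ge\eps^2/v$ on $Y$.
\end{itemize}
Put $\mathcal F=\frac1N\sum_{X_j\in Y}f_r(\tilde q-\bar q_j)-E_Y(t,\tilde q)$. Then w.o.p., for all such $\zeta$ and all intervals $I\subset[0,T]$:
\begin{itemize}
\item[(a)] $\big|\int_I\mathcal F\big|\lesssim v$ and $\int_I|\mathcal F|\lesssim|I|s_{L-1}+v$.
\item[(b)] If $Y\subset B(X_i,W)$ with $W\le\infty$, then
\[
\frac1N\sum_{X_j\in Y}\int_I\chi_\ell(\tilde q-\bar q_j)\le C|I|\frac{\ell(\ell+r)}r\min(1,W^3)\log N+Cv\log^2N .
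\]
\item[(c)] If $\ell=s_m$ with $m\ge1$, then $\frac1N\sum_{j\in A_m,\ X_j\in Y}\int_0^T\chi_\ell(\tilde q-\bar q_j)\lesssim v$.
\end{itemize}
\end{Lemma}

\begin{proof}
Condition on $X_i$. All quantities are Lipschitz in $\zeta$ and in the endpoints of $I$, with constants polynomial in $N$. So it suffices to treat fixed $\zeta$ and $I$ from a net of polynomial size. For $z'\in Y$ the curve $q=\tilde q-\varphi^1_{t,0}(z')$ is admissible. By Lemma \ref{pass}(i), each particle contributes at most $Cv$ to $\frac1N\int|f_r|$ and to $\frac1N\int\chi_\ell$.

A sum of independent variables with values in $[0,Cv]$ is w.o.p.\ at most twice its mean plus $Cv\log^2N$. With \eqref{gint} this proves (b). Lemma \ref{sparse} and \eqref{gint} bound the sum in (c) by $v+(P_m+w_m^3)s_m^2/r\le v+2\lambda^{-5}r$, up to logarithms.

For (a), the Cauchy-Schwarz inequality and Lemma \ref{pass}(i) give
\[
\Big(\int_I|f_r(q)|\Big)^2\le C\int_I\frac1{r+|q|}\int_Ig_r(q)\lesssim\Big(1+\frac1w\Big)\int_Ig_r(q).
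\]
By \eqref{gint} on dyadic shells in $w$, the $\mu$-integral of the right side is $\lesssim1$. So the variances sum to $\lesssim1/N$, and Bernstein's inequality gives $|\int_I\mathcal F|\lesssim N^{-1/2}+v\lesssim v$.

For the second bound in (a), let $u=s_{L-1}$ and split $f_r=f_u+(f_r-f_u)$. The second part is bounded by $|f_r|\mathbf 1_{|q|\le u}$, which has integral at most $Cu$. As in (b), it contributes $\lesssim|I|u+v$. For the first part, Bernstein's inequality at a fixed time gives the bound $(Nu)^{-1/2}+(Nu^2)^{-1}\le2u$, up to logarithms. By Fubini's theorem and Markov's inequality, w.o.p.\ this bound fails only on a set of times of measure at most $N^{-2}$. There the integrand is at most $2u^{-2}\le2N^{2/3}$, so these times are negligible.
\end{proof}

\subsection{Estimate of the force term}

\begin{proposition}\label{force}
There is an event $\Omega_N$ of overwhelming probability on which the following holds for every level function $l(\cdot)$. Suppose that $\tau\le T$ and that for all $j$
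\begin{equation}\label{apriori}
\int_0^\tau|p_j-\bar p_j|\le s_{l(j)},\qquad d_j(\tau)\le\tfrac14c_0s_L .
\end{equation}
Then
\begin{itemize}
\item[(i)] $d_i(\tau)\le s_{-1}e^{C\sqrt{\log N}}$ if $l(i)=0$;
\item[(ii)] $\sup_{t\le\tau}\big|\int_0^te_i\big|\lesssim s_{l(i)-1}$ if $l(i)\ge1$;
\item[(iii)] $\int_0^\tau|e_i|\lesssim s_{L-1}$ if $l(i)=L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Omega_N$ be the event on which Lemma \ref{LLN} holds for all $i$ and for the boundedly many choices of $(Y,\ell,v)$ made below. These choices depend only on $X_i$ and on indices in $\{0,\dots,L\}$. When we apply Lemma \ref{LLN}(c), the two exceptions in (L2) add at most $Cv$.

By \eqref{apriori}, $|q_j-\bar q_j|\le s_{l(j)}$, and the relative path of two non-companions is admissible. Fix $i$ and put
\[
l=l(i),\qquad s=s_l,\qquad u=s_{l-1},\qquad Y_0=\{z':U_{\max(s,r)}(X_i,z')<u\}.
\]
By (L1), $Y_0$ contains the data of all non-companions of $i$. It is disjoint from $B(X_i,s_L)$, where $U_s\ge(s/s_L)(\eps^2/s_L)=u$. Its complement lies in $B(X_i,\eps^2/u)$. Lemma \ref{pass}(i) and (iii), together with $\max(s,r)\le\lambda^3u$, give
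\begin{equation}\label{Yc}
\int_0^T|E_{Y_0^c}(t,\bar q_i)|\,dt\le CN\int_{Y_0^c}U_{\max(s,r)}\,d\mu\le C\kappa^3\lambda^{12}u\le u .
\end{equation}

\emph{Partners of higher level.} For each $m>l$ apply Lemma \ref{pass}(ii) with $\ell=s_m$ and $I=[0,T]$. Then apply Lemma \ref{LLN}(c), case (N), with $Y=Y_0\cap\{U_{s_m}<u\}$ and $v=u$. By (L1) and (L2),
\begin{equation}\label{higher}
\frac1N\sum_{l(j)>l,\ j\not\sim i}\int_0^\tau|f_r(q_i-q_j)-f_r(\bar q_i-\bar q_j)|\lesssim u .
\end{equation}

\emph{Level $0$.} Let $\Delta(t)$ be the largest value of $|q_j-\bar q_j|$ on $[0,t]$ among particles of level $0$. Let $G=\frac1N\sum_{X_j\in Y_0}g_r(\bar q_i-\bar q_j)$. Lemma \ref{LLN}(b), case (N), with $\ell=r$ and $v=u=\lambda^{-3}r$, gives
\[
\int_IG\le C|I|\log N+1\qquad\text{for all intervals }I .
\]
We use \eqref{Lip} for partners of level $0$ and \eqref{higher} for the others. We then apply Lemma \ref{LLN}(a) with $Y=Y_0$, followed by \eqref{Yc} and \eqref{bias}. For some $\tilde u\lesssim s_{-1}$ this yields
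\[
|p_i-\bar p_i|(t)\le\tilde u+C\int_0^tG\Delta\le\tilde u+C\Delta(t)+C\log N\int_0^t\Delta .
\]
The last step holds because $\Delta$ is nondecreasing, so that its superlevel sets are intervals. Hence $H=\Delta+\sqrt{\log N}\int_0^t\Delta$ satisfies $\dot H\le\tilde u+C\sqrt{\log N}\,H$. This proves (i).

\emph{Levels $l\ge1$.} Put
\[
\ell=\min(u,\sqrt{ru}),\qquad v=\ell/\lambda^2,\qquad W=\eps^2/v,\qquad B=B(X_i,W).
\]
Then $\ell\ge s_0$, $s_{-1}\le v\le u$ and $Y_0^c\subset B$. Moreover
\begin{equation}\label{rel}
\ell(\ell+r)\le2ru,\qquad \frac s\ell=\frac uv,\qquad \frac{W^3s^2}r\le\kappa^3\lambda^{12}u\le u .
\end{equation}
We treat the partners inside and outside $B$ separately.

For the non-companions with $X_j\in B$, we replace $q_i-q_j$ by $\bar q_i-\bar q_j$. For $l(j)>l$ the error is covered by \eqref{higher}. For $l(j)\le l$ use Lemma \ref{pass}(ii) and Lemma \ref{LLN}(b), case (N), with length $s$, set $Y_0\cap B$ and bound $u$. By \eqref{rel} the error is $\lesssim u$. Next, Lemma \ref{LLN}(a) replaces the sum by $E_{Y_0\cap B}(t,\bar q_i)$, and \eqref{Yc} replaces this by $E_B(t,\bar q_i)$. Finally, \eqref{LipE} replaces it by $E_B(t,q_i)$ at a cost $\lesssim W^3s\le u$. All these errors are $\lesssim u$.

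For the partners with $X_j\notin B$, divide $[0,t]$ into at most $2u/v$ intervals $J$ with $\int_J|p_i-\bar p_i|\le\ell$. This is possible by \eqref{apriori} and \eqref{rel}. On $J$ let $\zeta$ be the value of $q_i-\bar q_i$ at the left endpoint, and let $\tilde q=\bar q_i+\zeta$. Then $|q_i-\tilde q|\le\ell$ on $J$. Choose an interval $I\supset J$ with
\[
\min(T,\ell/s_L)\le|I|\le|J|+\ell/s_L .
\]
The lengths $|I|$ sum to at most $T+2$.

We replace $q_i-q_j$ by $\tilde q-\bar q_j$ on $J$, using Lemma \ref{pass}(ii) and Lemma \ref{LLN}, case (F), with $Y=B^c$.
\begin{itemize}
\item Partners with $s_{l(j)}\le\ell$ cause an error $\lesssim|I|u+v$, by (b) and \eqref{rel}.
\item Partners with $s_{l(j)}>\ell$ have level at least one. They cause an error $\lesssim v$, by (c).
\end{itemize}
Then (a) replaces the sum by $E_{B^c}(t,\tilde q)$ at a cost $\lesssim v$. Next \eqref{LipE} replaces this by $E_{B^c}(t,q_i)$ at a cost $\lesssim|J|\ell$. Summing over $J$ gives a total error $\lesssim u$. Since $E_B+E_{B^c}=f_r*\tilde k_t$, the bound \eqref{bias} completes the proof of (ii).

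Except in the applications of Lemma \ref{LLN}(a), every error was estimated with the modulus inside the time integral. For $l=L$ we have $u=s_{L-1}$ and can use the second bound in (a) instead of the first. This proves (iii).
\end{proof}

\subsection{Controlling the deviations of all particles}

If a connected component of the relation $\sim$ has more than $K$ members, it contains a tree on $K+1$ vertices. Since $Ns_L^6=\lambda^6\kappa\eps^2\le N^{-1/2}$, this has probability at most $C_KN^{1-K/2}$. Choose $K\ge2\gamma+2$, and work on the part of $\Omega_N$ where all components have at most $K$ members.

Take the first level function of Lemma \ref{levels}, and let $\tau$ be the largest time for which \eqref{apriori} holds. For a particle without companions, Proposition \ref{force}(i), (ii) and Gronwall's lemma give
\begin{equation}\label{single}
d_i(\tau)\le s_{l(i)-1}e^{C\sqrt{\log N}}=o(s_{l(i)}).
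\end{equation}
A particle with a companion has level $L$. Proposition \ref{force}(iii) and Lemma \ref{cluster}, applied to its component with $\varrho=r$, give $d_i(\tau)\le C_K\eps=o(s_L)$.

So both inequalities in \eqref{apriori} are strict at time $\tau$. Hence $\tau=T$ and $D_N\le C_K\eps$. This proves Theorem \ref{main}(a). \qed

\medskip
We record what is needed in the next section. Let $\Omega'_N$ be the part of $\Omega_N$ on which no particle has two companions. Since $N^3s_L^{12}=\kappa^3\lambda^{12}\to0$, we have $\Pp(\Omega_N')\to1$.

\begin{corollary}\label{tagged}
On $\Omega'_N$, particles without a companion have $d_i(T)=o(\eps)$, and particles with a companion have $\int_0^T|e_i|\lesssim\eps/\lambda$. If $1\sim2$ and
\begin{equation}\label{soft}
\frac1N\int_0^t(t-\theta)\,|f_r(q_1-q_2)(\theta)|\,d\theta\le r\log^2N,
\end{equation}
then for $k=1,2$ and $t'\le t$ we have $|q_k-\bar q_k|(t')\le s_{l_*}$ and $\big|\int_0^{t'}e_k\big|\lesssim s_{l_*-1}$.
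\end{corollary}

\begin{proof}
The first statement was proved above. For the second, repeat the continuity argument on $[0,t]$ with the level function $l^{12}$. We already know that $D_N\le C\eps$. So the second condition in \eqref{apriori} holds strictly, and so does the first one for particles of level $L$. Particles without companions obey \eqref{single}. For $k=1,2$,
\[
|p_k-\bar p_k|(t')\le\Big|\int_0^{t'}e_k\Big|+\frac1N\int_0^{t'}|f_r(q_1-q_2)|+C\int_0^{t'}|q_k-\bar q_k| .
\]
Integrate this and use Proposition \ref{force}(ii), \eqref{soft} and Gronwall's lemma. With $l=l^{12}(k)\ge1$ we obtain $\int|p_k-\bar p_k|\lesssim s_{l-1}+r$, which is $o(s_l)$. So \eqref{apriori} holds up to $t$, and both claims follow.
\end{proof}

\section{Slow collisions: proof of Theorems \ref{main}(b) and \ref{law}}\label{sec:slow}

Throughout this section we assume \eqref{NR}. For Theorem \ref{main}(b) this is no restriction, because $D_N$ increases with $T$ and we may shorten the time interval.

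A \emph{pair motion} is a solution on $[0,T]$ of
\[
\ddot q_1=E(t,q_1)+\tfrac1Nf_r(q_1-q_2)+e_1,\qquad \ddot q_2=E(t,q_2)-\tfrac1Nf_r(q_1-q_2)+e_2,
\]
with $\int_0^T|e_k|\le\eps\lambda^{-1/2}$. On $\Omega'_N$ the true motion of two companions is a pair motion. The solution with $e_k=0$ and data $(X_1,X_2)$ is called the \emph{reference motion} of $\{1,2\}$. By Lemma \ref{cluster}, every pair motion stays within $C\eps$ of its characteristics.

Write $q=q_1-q_2$. The \emph{data} of a pair motion at time $t$ are
\[
(t,Z,y,v)=\Big(t,\ \frac{z_1+z_2}2,\ \frac qr,\ \frac{\dot q}\eps\Big).
\]
In the time variable $\sigma=(t'-t)\eps/r$ we have $y''=2f_1(y)$, up to a term $O((r/\eps)^2|y|)$ and a term of integral $o(1)$. So for bounded $(y,v)$ and bounded $\sigma$, the rescaled motion is within $o(1)$ of a solution of \eqref{scatter}.

\subsection{A single collision}

\begin{Lemma}\label{escape}
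For each $\delta\in(0,1)$ there are $R_0\ge1$ and $c>0$ with the following property. Suppose that a pair motion satisfies at time $t$
\[
R_0\le|y|\le\log N,\qquad |v|\le1/\delta,\qquad y\cdot v\ge\delta|y| .
\]
Then $|q(t')|\ge|q(t)|+c\eps|t'-t|$ for all $t'\ge t$. If instead $y\cdot v\le-\delta|y|$, the same holds for all $t'\le t$.
\end{Lemma}

\begin{proof}
Let $c=c_1\delta/4$. The inequality holds for $t'$ slightly larger than $t$. As long as it holds, $\frac1N\int|f_r(q)|\le\eps/(cR_0)$. By \eqref{AG} and the H\"older continuity of $D\varphi$,
\[
(q,\dot q)(t')=D\varphi_{t',t}(z_1(t))\,(0,\eps v)+O\big(\eps/(cR_0)\big)+o(\eps).
\]
Choose $t_0=t_0(\delta)$ small and then $R_0$ large. For $t'-t\le t_0$ we get $|\dot q(t')-\eps v|\le\delta\eps/2$, so the component of $\dot q$ along $q(t)$ is at least $\delta\eps/2$. For $t'-t\ge t_0$ we use \eqref{NR}. In both cases $|q(t')|\ge|q(t)|+2c\eps(t'-t)$, and the claim follows by continuity. The backward statement is proved in the same way.
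\end{proof}

\begin{Lemma}\label{dev}
Consider a sequence of pair motions, $N\to\infty$, whose data at times $t_N$ converge to $(t,Z,y,v)$. Assume that $0<t<T$ and that $(y,v)$ lies on the scattering orbit with parameters $(u,b)$. Then $d_k(T)/\eps\to\mathcal D(t,Z,u,b)$ for $k=1,2$.
\end{Lemma}

\begin{proof}
The rescaled motions $y_N(\sigma)$ converge locally uniformly to the orbit $y(\sigma)$. Apply Lemma \ref{escape} at a large positive and a large negative value of $\sigma$. It gives $|y_N(\sigma)|\ge c|\sigma|$ for large $|\sigma|$. Hence $f_1(y_N)$, extended by zero outside $[0,T]$, converges to $f_1(y)=y''/2$ in $L^1(d\sigma)$.

Now $\frac1Nf_r(q)\,dt'=\eps f_1(y_N)\,d\sigma$. So \eqref{AG} gives, uniformly in $t'\in[0,T]$,
\[
z_1(t')-\bar z_1(t')=\frac\eps2D\varphi_{t',t}(Z)\big(0,\,y'(\sigma')-u\big)+o(\eps),\qquad \sigma'=(t'-t_N)\frac\eps r .
\]
The second particle has the opposite sign. For $\sigma'\to-\infty$ the main term is $o(\eps)$. For bounded $\sigma'$ the matrix tends to the identity. For $\sigma'\to+\infty$ we have $y'(\sigma')\to u_+$. Taking the supremum over $t'$ gives the claim.
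\end{proof}

\subsection{Comparison with the reference motion}

Fix $\delta$ and $R\ge R_0(\delta)$, and let
\[
\Sigma_{\delta,R}=\{(y,v):|y|=R,\ |v|\le1/\delta,\ y\cdot v\le-\delta R\},\qquad \Gamma=[0,T]\times\R^6\times\Sigma_{\delta,R}.
\]
A pair motion has an \emph{entry} at time $t$ if its data at that time lie in $\Gamma$. By Lemma \ref{escape} it has at most one entry, and
\begin{equation}\label{approach}
|q(t')|\ge r+c\eps(t-t')\qquad\text{for }t'\le t .
\end{equation}
A pair motion with an entry has $|X_1-X_2|\le C\eps$, so its particles are companions.

\begin{Lemma}\label{compare}
With probability tending to one, the following holds for all pairs of companions. If the true motion or the reference motion has an entry at time $t$, then at that time the two motions differ by $o(r)$ in position and by $o(\eps)$ in momentum.
\end{Lemma}

\begin{proof}
By Lemma \ref{pass}(iii) and Lemma \ref{levels}, the probability that some pair of companions has both $l_*\ge2$ and $b(X_1,X_2)\le3s_{l_*}$ is at most
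\[
CN^2\sum_{l\ge2}s_l^2s_L^4P_l\le C\lambda^{-1}N^2r^2\eps^4=C\lambda^{-1}.
\]
We work on $\Omega'_N$ and outside this event.

Let $\hat q$ be the relative position of the motion that has the entry. Since $1/(N\eps^2)=r$, the bound \eqref{approach} gives
\begin{equation}\label{moments}
\begin{gathered}
\frac1N\int_0^t\frac{t-\theta}{(r+|\hat q|)^2}\,d\theta\le Cr\log N,\\
\frac1N\int_0^t(t-\theta)g_r(\hat q)\,d\theta\le C,\qquad \frac1N\int_0^tg_r(\hat q)\,d\theta\le\frac{C\eps}r .
\end{gathered}
\end{equation}
If it is the true motion, \eqref{soft} holds, and Corollary \ref{tagged} gives $b(X_1,X_2)\le2s_{l_*}+Rr$. If it is the reference motion, the first bound in \eqref{moments} and Gronwall's lemma give $b(X_1,X_2)\le Cr\log N$. In both cases $b(X_1,X_2)\le3s_{l_*}$, and therefore $l_*=1$.

Let $\Theta$ be the larger of the two distances between the true and the reference positions. As long as $\Theta\le r$, the first bound in \eqref{moments} implies \eqref{soft}, so $|\int e_k|\lesssim s_0$. By \eqref{Lip}, for some $\tilde u\lesssim s_0$,
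\[
\Theta(t')\le\tilde u+C\int_0^{t'}(t-\theta)\Big(1+\frac1Ng_r(\hat q)\Big)\Theta\,d\theta .
\]
The second bound in \eqref{moments} and Gronwall's lemma give $\Theta\lesssim s_0=r/\lambda$. So this holds up to time $t$. By the third bound, the momenta differ by $\lesssim s_0\eps/r=\eps/\lambda$.
\end{proof}

\subsection{The Poisson limit}

We use the following theorem of Silverman and Brown \cite{SB}. Let $B_N\subset\R^6\times\R^6$ be symmetric Borel sets such that
\[
\tbinom N2\Pp\big((X_1,X_2)\in B_N\big)\to m<\infty,\qquad N^3\,\Pp\big((X_1,X_2)\in B_N,\ (X_1,X_3)\in B_N\big)\to0 .
\]
Then the number of pairs $i<j$ with $(X_i,X_j)\in B_N$ converges in law to a Poisson variable with mean $m$.

Enlarge $R$ so that all points of $\Sigma_{\delta,R}$ have positive energy for \eqref{scatter}, and identify them with their orbits $(u,b)$. The flux measure $|v\cdot y|R^{-1}\,dS(y)\,dv$ then becomes $|u|\,du\,db$. Indeed, by Liouville's theorem the flux of a set of orbits does not depend on the radius. At radius $R'$ it equals $|v|\,dv\,db'$, where $b'$ is the component of $y$ orthogonal to $v$. As $R'\to\infty$ we have $(v,b')\to(u,b)$ locally uniformly.

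In this way $\nu$ and $\mathcal D$ are defined on $\Gamma$. Call a subset of $\Gamma$ symmetric if it is invariant under $(y,v)\mapsto(-y,-v)$.

\begin{Lemma}\label{Poisson}
Let $G\subset\Gamma$ be a symmetric Borel set. Assume that $G$ is bounded, or that $k_0(z)\le C(1+|z|)^{-4}$. Then $\nu(G)<\infty$, and the probability that no reference motion has its entry in $G$ tends to $e^{-\nu(G)}$.
\end{Lemma}

\begin{proof}
Let $B_N$ be the set of initial data whose reference motion has its entry in $G$. The reference flow preserves Lebesgue measure on $\R^{12}$, and each motion has at most one entry. So the flux formula gives
\[
\Pp\big((X_1,X_2)\in B_N\big)=r^2\eps^4\int_Gk_0(z_1^0)k_0(z_2^0)\,\frac{|v\cdot y|}R\,dt\,dZ\,dS(y)\,dv .
\]
Here $z_1^0,z_2^0$ are the initial data of the motion with entry $(t,Z,y,v)$. They equal $\varphi_{0,t}(Z)+O(\eps)$. Thus $k_0(z_1^0)k_0(z_2^0)\to k_t(Z)^2$, and either assumption gives dominated convergence. Since $r^2\eps^4=N^{-2}$, the first condition of \cite{SB} holds with $m=\nu(G)$. The second holds because $N^3\eps^{12}=\kappa^3\to0$.
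\end{proof}

\subsection{Conclusion}

Call $(t,z,u,b)$ \emph{regular} if $0<t<T$ and $(u,b)$ is a scattering orbit. Almost every point is regular.

Let $x>0$, and let $G$ be a compact symmetric set of regular points with $\mathcal D>x$. For small $\delta$ and large $R$ it is a subset of $\Gamma$. If a reference motion has its entry in $G$, then Lemmas \ref{compare} and \ref{dev} and the compactness of $G$ give $D_N>x\eps$, outside an event of vanishing probability. Lemma \ref{Poisson} and inner regularity of $\nu$ now yield, for both signs,
\begin{equation}\label{half}
\limsup_{N\to\infty}\Pp(D_N\le x\eps)\le e^{-\Lambda(x)} .
\end{equation}
We have $\mathcal D>0$ at every regular point, and $\nu$ has infinite mass. So $\Lambda(x)\to\infty$ as $x\downarrow0$. This proves Theorem \ref{main}(b).

\medskip
Now assume the hypotheses of Theorem \ref{law}. Work on $\Omega_N'$ and suppose that $D_N>x\eps$. By Corollary \ref{tagged}, some pair of companions, say $\{1,2\}$, has a deviation larger than $x\eps$. Let $A\ge1$ be large.
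\begin{itemize}
\item If $|X_1-X_2|\ge A\eps$, the relative path is admissible. Lemma \ref{pass}(i) and \eqref{AG} then bound the deviation by $C\eps/A+o(\eps)$.
\item If $|q|\ge Ar$ at all times, then $f_r(q)=f_{Ar}(q)$. Lemma \ref{cluster} bounds the deviation by $C\eps/\sqrt A$.
\end{itemize}
So for some $A=A(x)$ we have $|X_1-X_2|\le A\eps$ and $\min|q|<Ar$. We may also assume $|q(0)|>r\log N$. Indeed, the probability that some pair violates this while $|X_1-X_2|\le A\eps$ is at most $CN^2r^3\eps^3\log^3N=C(r/\eps)\log^3N\to0$.

At the first time when $|q|=Ar$ we have $|y|=A$, $y\cdot v\le0$ and $|v|\le C_A$. Follow the solution of \eqref{scatter} through such a point backwards. It is a repulsive Kepler orbit that moves outwards, with bounded angular momentum and with energy in a compact subset of $(0,\infty)$. Hence there is a $\delta=\del{}ta(A)$ such that, for large fixed $R$, all these orbits cross $\Sigma_{4\delta,R}$ a bounded time earlier. By transversality, the true motion has an entry in $\Sigma_{2\delta,R}$, at a time at least $cr/\eps$ away from $0$ and $T$. By Lemma \ref{compare}, the reference motion has an entry in $\Gamma=[0,T]\times\R^6\times\Sigma_{\delta,R}$.

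Let $G'\subset\Gamma$ be any compact symmetric set of regular points with $\mathcal D<x$. By Lemmas \ref{compare} and \ref{dev}, this entry cannot lie in $G'$ when $N$ is large. Apply Lemma \ref{Poisson} to $\Gamma\setminus G'$ and let $G'$ increase. We obtain
\[
\liminf_{N\to\infty}\Pp(D_N\le x\eps)\ge\exp\big(-\nu(\Gamma\cap\{\mathcal D\ge x\})\big)>0 .
\]
Together with \eqref{half}, this shows that $\Lambda(x)<\infty$ for $x>0$. It also shows that $\Pp(D_N\le x\eps)\to e^{-\Lambda(x)}$ at every continuity point of $\Lambda$. By Theorem \ref{main}(a), $\Lambda(x)=0$ for large $x$. Since $\Lambda(0+)=\infty$, the limit variable is bounded, positive and non-constant. This proves Theorem \ref{law}. \qed

\section{Smaller cut-offs: proof of Theorem \ref{obstruction}}

We may assume $x\ge1$. Fix a unit vector $n$ and a large integer $m$. Choose a ball on whose double $k_0$ is bounded below by a positive constant. Consider the event that $X_1$ lies in this ball and
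\[
|X_j-X_1-(2rn,0)|\le r/10\qquad(2\le j\le m+1).
\]
It has probability at least $c(cr^6)^m$.

Put $t_1=r/(40x\eps)$, which tends to zero. Given $X_1,\dots,X_{m+1}$, the bound \eqref{gint} and Markov's inequality show that, with probability at least $\frac12$,
\begin{equation}\label{rest}
\frac rN\sum_{k>m+1}\int_0^{t_1}g_r(\bar q_1-\bar q_k)\le Crt_1\log N=o(\eps).
\end{equation}
We claim that these two events together imply $D_N>x\eps$.

Suppose instead that $D_N\le x\eps$. On $[0,t_1]$ all particles then satisfy $|q_k-\bar q_k|\le r/40$. Hence $|q_j-q_1-2rn|\le r/5$ for $2\le j\le m+1$. Let
\[
P=a\,n\cdot\Big(\frac1m\sum_{j=2}^{m+1}p_j-p_1\Big).
\]
The forces among the particles $2,\dots,m+1$ cancel in $\dot P$. Their interaction with particle $1$ contributes
\[
\Big(1+\frac1m\Big)\frac1N\sum_{j=2}^{m+1}a\,n\cdot f_r(q_j-q_1)\ge\frac m{6Nr^2}.
\]
By \eqref{Lip} and \eqref{rest}, the remaining particles contribute $o(\eps)$ to $P(t_1)-P(0)$. Thus
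\[
P(t_1)-P(0)\ge\frac{m\eps}{240x}-o(\eps).
\]
On the other hand, the first $m+1$ characteristics stay within $Cr$ of each other. So $D_N\le x\eps$ implies $|P(t_1)-P(0)|\le2x\eps+Cr$. For $m>480x^2$ and large $N$ this is a contradiction.

Therefore $\Pp(D_N>x\eps)\ge c_mN^{-6m\beta}$. For $\beta\ge\frac23$ we have $\eps\ge N^{-1/6}$, which gives the last assertion of the theorem. \qed

\end{document}
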